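# Plurisubharmonic volumes of 3–dimensional hyperbolic convex cores

Claude

*Autonomous unpublished manuscript*

Consider an oriented, non-compact, convex cocompact hyperbolic 3–manifold $M$ with non-abelian fundamental group. The boundary $S$ of its convex core is a closed pleated surface, possibly disconnected. It carries a hyperbolic metric and a bending measured lamination. As the metric of $M$ moves in its space $\mathcal{QD}(M)$ of quasi-isometric deformations, these define maps
$$\mu:\mathcal{QD}(M)\to\mathcal T(S),\qquad \beta:\mathcal{QD}(M)\to\mathcal{ML}(S).$$
The space $\mathcal{QD}(M)$ is a connected complex manifold of dimension $n=\frac32|\chi(S)|$. On its *Fuchsian locus* $\mathcal F$, which may be empty, the convex core is 2–dimensional and $S$ is understood to consist of its two sides.

The first order behaviour of these maps is now understood. Bonahon [Bo3] proved that $\mu$ is $\mathrm C^1$ and that $\beta$ has a tangent map everywhere. Dular and Schlenker then settled two conjectures of Thurston: $\beta$ is injective outside $\mathcal F$ [DS1], and $\mu$ is a homeomorphism whose differential is invertible outside $\mathcal F$ [DS2, Theorems 1.1 and 1.2]. Thus the convex core parametrizes $\mathcal{QD}(M)$, as the conformal boundary does in the Ahlfors–Bers theorem.

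The conformal boundary also has a second order theory. It endows $\mathcal{QD}(M)$ with the Weil–Petersson Kähler metric, for which the renormalized volume is a potential [ZoT][TaT][KS1]. Our purpose is to show that the convex core, although it varies much less smoothly, has a Kähler geometry of its own, and to determine the complex Hessian of its volume.

Let $V$ be the volume of the convex core and let $L$ be the length of its bending lamination. Normalize the Weil–Petersson form $\omega_{WP}$ of $\mathcal T(S)$ so that Fenchel–Nielsen lengths and twists are Darboux coordinates, and set $\kappa=\mu^*\omega_{WP}$. This is a closed 2–form with continuous coefficients. We write $d^cu(v)=-du(iv)$, so that $dd^c=2i\partial\bar\partial$, and we take second derivatives in the sense of currents.

**Theorem 1.** *The form $\kappa$ has type $(1,1)$, and is a Kähler form on $\mathcal{QD}(M)-\mathcal F$. On all of $\mathcal{QD}(M)$,*
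$$dd^c\left(V-\tfrac12L\right)=\kappa .$$

Note that $\mu$ is not a holomorphic map, so that neither the type nor the sign of $\kappa$ is formal. The function $V^*=V-\frac12L$ is known as the *dual volume*. Theorem 1 adds the Kähler potential property to its analogies with the renormalized volume, which are surveyed in [Sch].

A second combination of $V$ and $L$ is plurisubharmonic for a quite different reason: all of its complex Hessian comes from corners. By a *Lipschitz hypersurface* we mean a bi-Lipschitz image of a subset of $\mathbb R^{2n-1}$.

**Theorem 2.** *The function $W=V-\frac14L$ is locally Lipschitz and plurisubharmonic on $\mathcal{QD}(M)$. The positive current $\tau=dd^cW$ is concentrated on a countable union of Lipschitz hypersurfaces, and there on the points where $V$ is not differentiable. Its support is all of $\mathcal{QD}(M)$.*

In particular, $\kappa$ and $\tau$ are mutually singular, and neither vanishes on an open set. Taking linear combinations of $V^*$ and $W$ gives the following.

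**Corollary 3.** *For every $t\in\mathbb R$,*
$$dd^c(V-tL)=(4t-1)\,\kappa+(2-4t)\,\tau .$$
*The function $V-tL$ is plurisubharmonic if $\frac14\leqslant t\leqslant\frac12$. For any other $t$, it is plurisubharmonic on no non-empty open set.*

The Kähler structure ties Thurston's two parametrizations together.

**Theorem 4.** *The map $\beta\circ\mu^{-1}$ is a locally bi-Lipschitz homeomorphism from $\mathcal T(S)-\mu(\mathcal F)$ onto an open subset of $\mathcal{ML}(S)$. Almost everywhere, it sends $\omega_{WP}$ to Thurston's symplectic form. For the Kähler metric of Theorem 1, the gradient lines of $V^*$ are the pleating rays $h\mapsto\beta^{-1}(e^{h/2}b)$.*

For example, consider the non-Fuchsian convex cores which are bent with angle $\theta$ along one non-separating closed geodesic on each component of $S$. By Mirzakhani's theorem [Mir], the counting measures of such laminations, multiplied by $\theta^{2n}$, converge to a multiple of Thurston's measure as $\theta\to0$. By Theorem 4, the boundary metrics of these convex cores therefore equidistribute in $\mathcal T(S)-\mu(\mathcal F)$ for the Weil–Petersson volume.

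The closest precedent for Theorem 1 concerns finitely many points on the sphere. David and Eynard [DaE] showed that minus the volume of an ideal polyhedron is a Kähler potential as long as its combinatorics is fixed, and the resulting form was identified with a Weil–Petersson form in [CDE]. For convex cores, the bending locus is constant on no open set, so there is no such finite computation. The statement about the type of $\kappa$ is close to the symplectic results of Krasnov and Schlenker [KS2].

The argument runs as follows. Bonahon's description of the tangent maps of $\mu$ and $\beta$ can be read as an approximate Cauchy–Riemann equation, whose error term is the Hessian of a length function in shear coordinates. Thurston's stretch maps provide a function which touches $L$ from below at a given point. On a holomorphic curve through that point, either the gap between these two functions grows linearly in some direction and dominates all errors, or the relevant error vanishes to first order. In both cases we obtain a mean value inequality.

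This proves the identity in Theorem 1 and the plurisubharmonicity in Theorem 2 without any rigidity theorem. The positivity of $\kappa$, the description of $\tau$ and Theorem 4 use the invertibility of $d\mu$ from [DS2], which we do not reprove. The sign of $\kappa$ is read at one point from a theorem of Choi and Series [ChS]. Cusps and degenerate ends are not treated here.

The main inequality holds on the whole space $\mathcal P(S)$ of complex projective structures on $S$. We also write $(\mu,\beta):\mathcal P(S)\to\mathcal T(S)\times\mathcal{ML}(S)$ for Thurston's coordinates, and define $L$ and $\kappa$ on $\mathcal P(S)$ accordingly. The earlier objects are their pull-backs by the holomorphic map $\mathcal{QD}(M)\to\mathcal P(S)$ given by the projective structure at infinity.

**Theorem 5.** *On every holomorphic curve in $\mathcal P(S)$, one has $dd^cL\geqslant-4\kappa$. On the space $\mathcal P(X)$ of projective structures on a fixed closed Riemann surface $X$ of genus at least $2$, the form $-\kappa$ is Kähler. In particular, the length of the grafting lamination is a strictly plurisubharmonic function of the Schwarzian derivative.*

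## §1. Shear coordinates and first variations

We collect the first order results that we need. Let $\ell_b(m)$ denote the length of $b\in\mathcal{ML}(S)$ for $m\in\mathcal T(S)$.

**Shear coordinates** [Bo2]. Let $\lambda$ be a maximal geodesic lamination. Its real transverse cocycles form a vector space $\mathcal H(\lambda)$ of dimension $2n$, which carries Thurston's symplectic form $\omega$. The shear map $\sigma_\lambda:\mathcal T(S)\to\mathcal H(\lambda)$ is a real analytic diffeomorphism onto an open convex cone.

A representation which realizes $\lambda$ determines a pleated surface. Adding $i$ times its bending cocycle to the shear cocycle of its metric defines a holomorphic chart $z_\lambda$ on the space of representations. This fixes the sign of $\sigma_\lambda$. Length extends to cocycles $a\in\mathcal H(\lambda)$, and we normalize $\omega$ so that
$$\ell_a(m)=\omega(\sigma_\lambda(m),a).\tag1$$
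Then $\sigma_\lambda^*\omega=\omega_{WP}$ for every $\lambda$ [SoB].

Suppose that maximal laminations $\lambda_k$ converge to $\lambda$ in the Hausdorff topology, and represent cocycles by their weights on a train track neighborhood of $\lambda$. Then $\sigma_{\lambda_k}$ converges to $\sigma_\lambda$ locally uniformly, together with its differential [Bo3, proof of Lemma 13].

**Tangent vectors to $\mathcal{ML}(S)$** [Bo1]. If a path $b_h$ has a tangent vector $\dot b$ at $h=0^+$, then $\dot b$ is a transverse cocycle for a geodesic lamination. Every Hausdorff limit of the supports of the $b_h$ contains the supports of $b_0$ and $\dot b$. The train track weights of $\dot b$ are the derivatives of those of $b_h$, and $\ell_{\dot b}(m)$ is the derivative of $\ell_{b_h}(m)$.

Almost every $b$ has a maximal lamination $\lambda$ as its support. In this case $T_b\mathcal{ML}(S)=\mathcal H(\lambda)$, and $\omega$ is the symplectic form of $\mathcal{ML}(S)$.

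**Variation of Thurston's coordinates** [Bo3]. On $\mathcal P(S)$, the map $\mu$ is $\mathrm C^1$ and $\beta$ has tangent maps. For a tangent vector $v$ at $x$, we will write
$$m=\mu(x),\qquad b=\beta(x),\qquad \dot m=d\mu(v),\qquad\dot b=T_x\beta(v).$$
If $\lambda$ contains the support of $b$, then $\operatorname{Re}dz_\lambda=d\sigma_\lambda\circ d\mu$ at $x$ [Bo3, §5]. If it also contains the support of $\dot b$, then $dz_\lambda(v)=d\sigma_\lambda(\dot m)+i\dot b$ [Bo3, Proposition 5]. Multiplying by $i$ and taking real parts gives
$$d\sigma_\lambda(d\mu(iv))=-\dot b.\tag2$$
With (1), this yields an identity in which $\lambda$ no longer appears:
$$d_m\ell_{\dot b}=-\omega_{WP}(\,\cdot\,,d\mu(iv)).\tag3$$

**Stretch maps** [Thu]. For $h\geqslant1$, there is an $h$–Lipschitz map homotopic to the identity from $m$ to $\sigma_\lambda^{-1}(h\sigma_\lambda(m))$. Let $Y_\lambda$ be the vector field on $\mathcal T(S)$ which corresponds under $\sigma_\lambda$ to the radial field $y\mapsto y$. It follows that
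$$d\ell_b(Y_\lambda)\leqslant\ell_b\qquad\text{for every }b\in\mathcal{ML}(S).\tag4$$
In other words, $Y_\lambda$ has Thurston norm at most 1. In particular, it is bounded on compact sets independently of $\lambda$.

**The Schläfli formula** [Bo4]. On $\mathcal{QD}(M)$, the volume has one-sided derivatives
$$T_xV(v)=\tfrac12\ell_{\dot b}(m).\tag5$$

## §2. Proof that length is almost piecewise linear

Identify $\mathcal{ML}(S)$ with $\mathbb R^{2n}$ by Dehn–Thurston coordinates. It is the union of finitely many polyhedral cones with disjoint interiors, each of which is the cone of weights $b(e)$ on the edges of a complete train track [PeH].

Let $\mathcal X_r$ be the union, over these cones, of their intersections with the hyperplanes $\sum_e n_eb(e)=0$. Here the $n_e$ are integers with $|n_e|\leqslant r$, and we discard equations which hold on the whole cone. An *$r$–cell* is a component of $\mathcal{ML}(S)-\mathcal X_r$. There are only polynomially many hyperplanes. Hence there is an $N$ such that, inside any bounded set and for $\delta\leqslant1$,
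$$\operatorname{vol}\{b:\operatorname{dist}(b,\mathcal X_r)\leqslant\delta\}=O(r^N\delta).\tag6$$

The next lemma plays exponential decay against polynomial growth, in the manner of [BiS] and [Bo1].

**Lemma 6.** *Every point of $\mathcal T(S)$ has a compact neighborhood $K$ with the following properties.*

(i) *The map $b\mapsto\ell_b$ from $\mathcal{ML}(S)$ to $\mathrm C^2(K)$ is Lipschitz. If $b_h$ has tangent vector $\dot b$ at $0^+$, then $(\ell_{b_h}-\ell_{b_0})/h$ converges to $\ell_{\dot b}$ in $\mathrm C^2(K)$.*

(ii) *There are $A,C>0$ such that, whenever $\dot b$ and $\dot b'$ are tangent vectors at two points of one $r$–cell and have the same edge weights,*
$$\|\ell_{\dot b}-\ell_{\dot b'}\|_{\mathrm C^2(K)}\leqslant Ce^{-Ar}\|\dot b\|.$$

*Proof.* We may assume that $S$ is connected. Fix one of the train tracks. Assign elements $g_e\in\pi_1(S)$ to its oriented edges so that a closed edge path $e_1\dots e_k$ represents $g_{e_1}\cdots g_{e_k}$. An infinite edge path $\mathbf e=e_1e_2\dots$ lifts to a uniform quasi-geodesic, with end point $\mathbf e_\infty=\lim g_{e_1}\cdots g_{e_k}$ in $\partial\pi_1(S)$.

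Near the given point, choose holonomies $\rho_m$ which act on the unit disk and depend real analytically on $m$. They extend to a holomorphic family of quasi-Fuchsian representations, indexed by a complex neighborhood $K'$ of $K$. The limit maps $\xi_m$ form a holomorphic motion, and so are uniformly Hölder when $K'$ is small. Set
$$f_{\mathbf e}(m)=-\log\frac{u\,g'(u)}{g(u)},\qquad\text{where } g=\rho_m(g_{e_1}),\quad u=\xi_m((e_2e_3\dots)_\infty).$$
For real $m$ this equals $-\log|g'(u)|$. For $K'$ small, the $f_{\mathbf e}$ are uniformly bounded holomorphic functions on $K'$. Two of them differ by $O(e^{-Ak})$, for some $A>0$, when their paths share the first $k$ edges. By Cauchy's estimates, the same bounds hold in $\mathrm C^2(K)$. By the chain rule, the sum of the $f_{\mathbf e}$ over one period of a periodic path is the length of the corresponding closed geodesic.

For each finite oriented edge path $\gamma$, choose an infinite continuation and let $f_\gamma$ be the associated function. Let $c_\gamma=f_\gamma-f_{\gamma'}$, where $\gamma'$ is $\gamma$ without its last edge and $f_\varnothing=0$. Then $\|c_\gamma\|=O(e^{-A|\gamma|})$. If $b(\gamma)$ is the mass of the leaves of $b$ which follow $\gamma$, we have
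$$2\ell_b=\sum_{k\geqslant1}\ \sum_{|\gamma|=k}b(\gamma)\,c_\gamma.\tag7$$
Indeed, the $k$–th partial sum is $\sum_{|\gamma|=k}b(\gamma)f_\gamma$, which proves (7) for weighted multicurves. The series converges locally uniformly in $b$, because $\sum_{|\gamma|=k}b(\gamma)$ does not depend on $k$. The general case follows by density.

Replace each edge $e$ by a foliated rectangle of width $b(e)$. Along a path $\gamma$ of length $k$, the successive rectangles occupy transverse intervals $[u_j,u_j']$. Their end points are linear forms in the weights, with integer coefficients of size $O(k)$, and
$$b(\gamma)=\max\{0,\ \min_j u_j'-\max_j u_j\}.$$
So $b(\gamma)$ is $O(k)$–Lipschitz in $b$, and it is linear on each $r$–cell as soon as $k\leqslant r/C_0$, for a constant $C_0$. Moreover, for a given $b$, only $O(k)$ paths of length $k$ have $b(\gamma)\neq0$. This is because their leaves are separated by those leaves which meet one of the finitely many cusps of the union of rectangles within $k$ steps.

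The $k$–th term of (7) is therefore piecewise linear and $O(k^2e^{-Ak})$–Lipschitz. After decreasing $A$, we conclude that for every $r$ the map $b\mapsto\ell_b$ is, on our cone, the sum of a continuous map which is linear on $r$–cells and of an $O(e^{-Ar})$–Lipschitz map.

This proves (ii) and the Lipschitz bound. It also shows that difference quotients along a ray are Cauchy in $\mathrm C^2(K)$. By the Lipschitz bound, the same holds along any path tangent to the ray. The limit is $\ell_{\dot b}$ by §1. ∎

**Lemma 7.** *The maps $\beta$ and $L$ are locally Lipschitz on $\mathcal P(S)$, and $V$ is locally Lipschitz on $\mathcal{QD}(M)$.*

*Proof.* It suffices to bound one-sided derivatives locally uniformly. By Lemma 6 and (5), we only need to do this for $\beta$. In a chart, let $(x_k,v_k)$ be a convergent sequence of tangent vectors. We show that $\dot b_k=T_{x_k}\beta(v_k)$ has a bounded subsequence.

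Choose a maximal lamination $\lambda_k$ containing the Hausdorff limit of the supports of $\beta(x_k+hv_k)$ along some sequence $h\to0^+$. After extraction, $\lambda_k$ converges to a maximal lamination $\lambda$. Let $U$ be a train track neighborhood of $\lambda$. For large $k$, it carries $\lambda_k$ and $\beta(x_k)$, as well as $\beta(x_k+hv_k)$ for small $h$ in the chosen sequence.

By (2) and the convergence of $d\sigma_{\lambda_k}$, the weights of $\dot b_k$ on $U$ are bounded. The map from the cone of weights of $U$ to $\mathcal{ML}(S)$ is piecewise linear, hence Lipschitz. So $\dot b_k$ is bounded. ∎

## §3. Proof that $dd^cL\geqslant-4\kappa$ on holomorphic curves

Fix a maximal lamination $\lambda$, and use $\sigma_\lambda$ to view $\mathcal T(S)$ as an open cone in $\mathcal H(\lambda)$. Second derivatives $D^2$ refer to this affine structure.

For $x\in\mathcal P(S)$, set $s(x)=\sigma_\lambda(\mu(x))$. Define $p(x)\in\mathcal H(\lambda)$ and an endomorphism $B(x)$ of $\mathcal H(\lambda)$ by
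$$d_{s(x)}\ell_{\beta(x)}(a)=\omega(a,p(x)),\qquad D^2_{s(x)}\ell_{\beta(x)}(a,a')=\omega(a,B(x)a').$$
If $\lambda$ contains the support of $\beta(x)$, then (1) gives $p(x)=\beta(x)$ and $B(x)=0$. The regularity of $p$ in the next lemma was already observed in [KS2].

**Lemma 8.** *The map $\zeta=s+ip$ is $\mathrm C^1$, and*
$$dp(v)=-ds(iv)+B\,ds(v).\tag8$$
*Consequently, $d\zeta(v)+i\,d\zeta(iv)=B\big(i\,ds(v)-ds(iv)\big)$.*

*Proof.* By Lemma 6(i), the derivative of $\omega(\cdot,p)$ in the direction $v$ is $d\ell_{\dot b}+D^2\ell_b(\cdot,ds(v))$. By (3), the first term is $-\omega(\cdot,ds(iv))$, which gives (8). The right hand side of (8) is linear in $v$ and continuous in $x$, so $p$ is $\mathrm C^1$. The last formula follows by applying (8) to $v$ and to $iv$. ∎

Now let $w\mapsto x_w$ be a holomorphic map from a disk to $\mathcal P(S)$, with derivative $v$ at $0$. We regard all quantities as functions of $w$. Write $b_w=\beta(x_w)$ and $s_0=s(0)$. For a unit complex number $u$, write $\dot b_u=T_{x_0}\beta(uv)$. For a continuous function $f$, set
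$$\langle f\rangle_\varepsilon=\frac1{2\pi}\int_0^{2\pi}f(\varepsilon e^{i\theta})\,d\theta-f(0).$$
*For the rest of this section, $\lambda$ is chosen to contain the support of $b_0$.* Then $\ell_{b_0}$ is linear and $p(0)=b_0$. By (8),
$$\omega\big(d_0s(w),d_0p(w)\big)=-|w|^2\kappa(v,iv).\tag9$$

**Lemma 9.** *For every $a\in\mathcal H(\lambda)$, the means $\langle\omega(a,s)\rangle_\varepsilon$ and $\langle\omega(a,p)\rangle_\varepsilon$ are $O(\varepsilon^2)$. They are $o(\varepsilon^2)$ if*
$$D^2_{s_0}\ell_{\dot b_u}(a,\cdot)=0\quad\text{for every }u.\tag{10}$$
*Condition (10) always holds for $a=b_0$.*

*Proof.* The two means are the real and imaginary parts of $\langle f\rangle_\varepsilon$, where $f=\omega(a,\zeta)$. The Cauchy–Pompeiu formula and Lemma 8 give
$$|\langle f\rangle_\varepsilon|\leqslant\frac1\pi\int_{|w|<\varepsilon}\frac{|\partial f/\partial\bar w|}{|w|}\leqslant C\int_{|w|<\varepsilon}\frac{\|D^2_{s(w)}\ell_{b_w}(a,\cdot)\|}{|w|},$$
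where the integrals are taken with respect to area. Since $D^2\ell_{b_0}=0$, Lemmas 6 and 7 show that the last integrand is bounded, and that it tends to $\|D^2_{s_0}\ell_{\dot b_u}(a,\cdot)\|$ as $w\to0$ along the ray of direction $u$. The first two assertions follow, the second one by dominated convergence.

For the last assertion, let $E$ be the vector field on $\mathcal T(S)$ defined by $d\ell_{b_0}=\omega_{WP}(\cdot,E)$. By (1), it is the constant field $b_0$ in the shear coordinates of any maximal lamination containing the support of $b_0$. Choose such a lamination $\lambda'$ which also contains the support of $\dot b_u$. The function $\ell_{\dot b_u}$ is linear in the coordinates of $\lambda'$, so that $d\ell_{\dot b_u}(E)$ is constant on $\mathcal T(S)$. Differentiating this constant in the coordinates of $\lambda$ gives (10) for $a=b_0$. ∎

**Proposition 10.** $\displaystyle\liminf_{\varepsilon\to0}\ \varepsilon^{-2}\langle L\rangle_\varepsilon\geqslant-\kappa(v,iv)$.

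*Proof.* For a measured lamination or a transverse cocycle $b$, consider the function
$$G_b=\ell_b-d\ell_b(Y_\lambda).$$
In our coordinates, $G_b(y)=\ell_b(y)-d_y\ell_b(y)$, so that
$$d_yG_b=-D^2_y\ell_b(y,\cdot).\tag{11}$$
We have $G_{b_w}\geqslant0$ by (4), and $G_{b_0}=0$ because $\ell_{b_0}$ is linear. By Lemma 6, $G_{b_{hu}}/h$ converges to $G_{\dot b_u}$ in the $\mathrm C^1$ topology near $s_0$, as $h\to0^+$. Therefore
$$G_{\dot b_u}\geqslant0\quad\text{on a neighborhood of }s_0.\tag{12}$$

By the definition of $p$, we have $L=\omega(s,p)+G_{b_w}(s)$. Expanding $\omega(s,p)$ around $(s_0,b_0)$ and using (9),
$$\langle L\rangle_\varepsilon=\langle G_{b_w}(s)\rangle_\varepsilon+\langle\omega(s_0,p)\rangle_\varepsilon+\langle\omega(s,b_0)\rangle_\varepsilon-\varepsilon^2\kappa(v,iv)+o(\varepsilon^2).$$
The first term is non-negative, and the third is $o(\varepsilon^2)$ by Lemma 9. To control the second, we distinguish two cases.

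Suppose that $G_{\dot b_u}(s_0)>0$ for some $u$. By Lemmas 6 and 7, the function $u\mapsto G_{\dot b_u}(s_0)$ is continuous, and $\varepsilon^{-1}\langle G_{b_w}(s)\rangle_\varepsilon$ converges to its mean, which is positive. The second term is $O(\varepsilon^2)$, so that $\varepsilon^{-2}\langle L\rangle_\varepsilon$ tends to $+\infty$.

Otherwise, $G_{\dot b_u}(s_0)=0$ for every $u$. By (12), each $G_{\dot b_u}$ then has a local minimum at $s_0$, and its differential vanishes there. By (11), this is exactly condition (10) for $a=s_0$. The second term is therefore $o(\varepsilon^2)$. ∎

We pass from means to currents with a classical criterion of Blaschke and Privalov.

**Lemma 11.** *Let $f$ and $q$ be continuous real functions on a plane domain. If $\liminf4\varepsilon^{-2}\langle f\rangle_\varepsilon\geqslant q$ for circles centered at every point, then $\Delta f\geqslant q$ as distributions.*

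*Proof.* A local solution of $\Delta f_0=q$ satisfies $4\varepsilon^{-2}\langle f_0\rangle_\varepsilon\to q$, so we may assume that $q=0$. For $\delta>0$ and $H$ harmonic, $f+\delta|w|^2-H$ then has no local maximum. Thus $f+\delta|w|^2$ is subharmonic, and so is its limit $f$. ∎

Proposition 10 and Lemma 11 prove the first assertion of Theorem 5.

## §4. Proof of Theorems 1, 4 and 5

Consider the continuous 1–form $\alpha(v)=d\ell_b(\dot m)$ on $\mathcal P(S)$. For any choice of $\lambda$, it is equal to $\omega(ds,p)$.

**Lemma 12.** *Suppose that the pull-back of $\alpha$ by a holomorphic map is closed. Then the pull-back of $\kappa$ has type $(1,1)$.*

*Proof.* Since $s$ and $p$ are $\mathrm C^1$, closedness means that $\omega(ds(v),dp(v'))$ is symmetric in $v$ and $v'$. At a given point, choose $\lambda$ so that $B=0$. By (8), $\kappa(v,iv')$ is then symmetric, which is equivalent to $\kappa(iv,iv')=\kappa(v,v')$. ∎

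**Proposition 13.** *On $\mathcal{QD}(M)$, the form $\kappa$ has type $(1,1)$, one has $dd^cV^*=\kappa$, and $W$ is plurisubharmonic.*

*Proof.* By Lemma 6, $T_xL(v)=\ell_{\dot b}(m)+d\ell_b(\dot m)$. With (5), this shows that $V^*$ is $\mathrm C^1$ and that
$$dV^*=-\tfrac12\alpha.\tag{13}$$
This is the dual Schläfli formula of [KS2][Maz]. Lemma 12 now gives the type of $\kappa$.

Take a holomorphic disk in $\mathcal{QD}(M)$, and use the notation of §3. Integrate (13) along the segment from $0$ to $w$, writing $p=b_0+(p-b_0)$. Since $s$ and $p$ are $\mathrm C^1$,
$$V^*(w)-V^*(0)=-\tfrac12\omega(s(w)-s_0,b_0)-\tfrac14\omega\big(d_0s(w),d_0p(w)\big)+o(|w|^2).$$
By Lemma 9 and (9),
$$\langle V^*\rangle_\varepsilon=\tfrac14\varepsilon^2\kappa(v,iv)+o(\varepsilon^2).$$
Lemma 11, applied to $\pm V^*$, shows that $dd^cV^*=\kappa$ on every holomorphic disk. By Fubini's theorem, $dd^cV^*(v,iv)=\kappa(v,iv)$ as distributions, for every constant vector field $v$ in a chart. Two real $(1,1)$–currents with this property are equal.

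Finally, $W=V^*+\frac14L$. Since $dd^cL\geqslant-4\kappa$ on holomorphic disks, $W$ is subharmonic on each of them. ∎

From now on, we use that $d\mu$ is invertible on $\mathcal{QD}(M)-\mathcal F$ [DS2].

**Lemma 14.** *Near each $x_0\notin\mathcal F$, the map $\beta$ is a bi-Lipschitz homeomorphism onto an open subset of $\mathcal{ML}(S)$. In particular, its tangent maps are surjective.*

*Proof.* Choose $\lambda$ containing the support of $\beta(x_0)$. By (8), $dp$ is invertible at $x_0$. For $x,x'$ near $x_0$ and a small ball $K$ around $s(x_0)$, Lemma 6 therefore gives
$$c\|x-x'\|\leqslant\|p(x)-p(x')\|\leqslant C\|\beta(x)-\beta(x')\|+C\sup_K\|D^2\ell_{\beta(x')}\|\,\|x-x'\|,$$
with $c>0$. The supremum tends to $0$ as $x'\to x_0$, so the last term can be absorbed on the left. Lemma 7 and invariance of domain prove the first statement.

Given a tangent vector $\dot b$ at $b=\beta(x)$, the difference quotients of $h\mapsto\beta^{-1}(b+h\dot b)$ are bounded. Any of their limits $v$ satisfies $T_x\beta(v)=\dot b$. ∎

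*Proof of Theorem 1.* It remains to show that the Hermitian form $\kappa(v,iv)$ is positive outside $\mathcal F$. It is continuous and non-degenerate there. Squares of traces are real on $\mathcal F$, so $\mathcal F$ is locally contained in a real submanifold of codimension $n\geqslant3$. Its complement is therefore connected, and it is enough to check positivity at one point.

By Lemma 14, there is an $x\notin\mathcal F$ with $\beta(x)=\sum_{j=1}^n\theta_j\gamma_j$, where the $\gamma_j$ form a pants decomposition and all $\theta_j>0$. The nearby metrics which are bent along these curves form a smooth manifold parametrized by the $\theta_j$ [HoK][BoO]. Choi and Series proved that, on this manifold, the matrix $(\partial\ell_{\gamma_j}/\partial\theta_k)$ is negative definite [ChS, §7].

Let $P$ be the tangent space of this manifold at $x$. For a non-zero $v\in P$, equation (3) gives
$$\kappa(v,iv)=-d\ell_{\dot b}(\dot m)=-\sum_j\dot\theta_j\,d\ell_{\gamma_j}(\dot m)>0.$$
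For $v,v'\in P$, equation (2) gives $\kappa(v,v')=\kappa(iv,iv')=\omega(\dot b,\dot b')$, which vanishes because the $\gamma_j$ are disjoint. It follows that $P\cap iP=0$, so that $P\oplus iP$ is the whole tangent space. On $v+iv'$, the Hermitian form takes the value $\kappa(v,iv)+\kappa(v',iv')$. It is therefore positive definite. ∎

*Proof of Theorem 4.* The first assertion follows from Lemma 14, [DS1] and [DS2]. Where $b$ has maximal support, (2) shows that $T_x\beta$ is linear and that
$$\omega\big(T_x\beta(v),T_x\beta(v')\big)=\kappa(iv,iv')=\kappa(v,v').$$
By Lemma 14, this holds at almost every $x$.

The Kähler metric is $g(v,v')=\kappa(v,iv')$. Let $Z$ be a vector whose image under $T_x\beta$ is the radial vector $b$. By (13) and (3),
$$dV^*(v)=-\tfrac12d\ell_b(d\mu(v))=\tfrac12\kappa(v,iZ)=\tfrac12g(v,Z).$$
So $Z$ is unique and equal to $2\operatorname{grad}V^*$. The Lipschitz curve $h\mapsto\beta^{-1}(e^{h/2}b)$ thus has derivative $\operatorname{grad}V^*$ almost everywhere, hence everywhere by continuity. Conversely, $\dot b=\frac12b$ along any gradient line. ∎

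*Proof of Theorem 5.* The inequality was proved in §3. By [KS2], the form $d\alpha$ is a constant multiple of the real cotangent symplectic form which the Schwarzian derivative defines on $\mathcal P(S)$. It therefore vanishes on the fiber $\mathcal P(X)$, where $\kappa$ has type $(1,1)$ by Lemma 12. The restriction of $\mu$ to $\mathcal P(X)$ is a $\mathrm C^1$ diffeomorphism onto $\mathcal T(S)$ [DuW]. So $\kappa$ has constant signature on $\mathcal P(X)$, and we compute it at the Fuchsian structure.

There $b=0$, and $\dot b$ is a measured lamination. The underlying conformal structure varies by $\dot m-c\operatorname{grad}_{WP}\ell_{\dot b}$, for a normalizing constant $c>0$ [McM, Theorem 3.8]. For a non-zero $v$ tangent to $\mathcal P(X)$, this variation vanishes, and (3) gives
$$\kappa(v,iv)=-d\ell_{\dot b}(\dot m)=-\|\dot m\|_{WP}^2/c<0.\qquad∎$$

## §5. Proof that $\tau$ is concentrated on the corners of $V$

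**Lemma 15.** *At every $x\in\mathcal{QD}(M)$,*
$$T_xV(v)=\tfrac12\max_\lambda\ \omega_{WP}\big(d\mu(iv),Y_\lambda\big),$$
*where $\lambda$ ranges over the maximal laminations containing the support of $b$. In particular, $V$ is differentiable wherever this support is maximal.*

*Proof.* By (3) and (5),
$$2T_xV(v)-\omega_{WP}(d\mu(iv),Y_\lambda)=\ell_{\dot b}(m)-d_m\ell_{\dot b}(Y_\lambda).\tag{14}$$
The right hand side is non-negative by (12). By (1), it vanishes when $\lambda$ also contains the support of $\dot b$. For the last assertion, a Lipschitz function whose directional derivative is linear is differentiable. ∎

In a holomorphic chart, let $\nu=\Delta W$ be the Euclidean Laplacian of $W$. It is a positive measure, which dominates the coefficients of $\tau$ up to a constant.

**Proposition 16.** *Outside $\mathcal F$, the current $\tau$ is concentrated on $\bigcup_r\beta^{-1}(\mathcal X_r)$.*

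*Proof.* Work in a small ball $\Omega$ on which $\beta$ is bi-Lipschitz, and whose image under $\mu$ lies in a set $K$ as in Lemma 6.

In each $r$–cell $c$, choose a measured lamination whose support $\lambda_c$ is maximal. Every tangent vector $\dot b'$ at this point lies in $\mathcal H(\lambda_c)$, so that $\ell_{\dot b'}=d\ell_{\dot b'}(Y_{\lambda_c})$ on all of $\mathcal T(S)$. By Lemma 6(ii) and the uniform bound on the $Y_\lambda$, every tangent vector $\dot b$ at any point of $c$ satisfies
$$|\ell_{\dot b}-d\ell_{\dot b}(Y_{\lambda_c})|\leqslant Ce^{-Ar}\|\dot b\|\quad\text{on }K,$$
with $C$ independent of $r$ and $c$.

Consider the 1–form $\vartheta_c=\omega_{WP}(Y_{\lambda_c},\cdot)$. In the shear coordinates of $\lambda_c$ it is $\omega(y,dy)$, so $d\vartheta_c=2\omega_{WP}$. Define a 1–form $\eta$ almost everywhere on $\Omega-\beta^{-1}(\mathcal X_r)$ by
$$\eta=2\,d^cV+\mu^*\vartheta_c\qquad\text{on }\beta^{-1}(c).$$
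Applying (14) to $iv$, an identity which holds for any maximal $\lambda$, the estimate above gives $\|\eta\|_\infty\leqslant Ce^{-Ar}$. On the other hand, $V+V^*=2W$ gives
$$d\eta=2\,dd^cV+2\kappa=4\tau.$$
Integrating by parts, every Lipschitz function $f\geqslant0$ with compact support in $\Omega-\beta^{-1}(\mathcal X_r)$ satisfies
$$\int f\,d\nu\leqslant Ce^{-Ar}\int\|df\|.$$

Let $\chi\geqslant0$ be smooth with compact support in $\Omega$. Let $\psi$ be a non-decreasing Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$. Take
$$f=\chi\cdot\psi\big(\operatorname{dist}(\beta,\mathcal X_r)/\delta\big).$$
Since $\beta$ is bi-Lipschitz, (6) shows that $\int\|df\|=O(r^N)$, uniformly for small $\delta$. Letting $\delta$ tend to $0$,
$$\int_{\Omega-\beta^{-1}(\mathcal X_r)}\chi\,d\nu=O(r^Ne^{-Ar}).$$
We conclude by letting $r$ tend to $\infty$. ∎

By Lemma 14, each $\beta^{-1}(\mathcal X_r)-\mathcal F$ is locally a finite union of Lipschitz hypersurfaces. In particular, it has locally finite $(2n-1)$–dimensional Hausdorff measure.

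Test $\nu$ against a bump function at scale $\varepsilon$ around a point $x$, after subtracting an affine function from $W$. Since $W$ is Lipschitz, the ball of radius $\varepsilon$ has mass $O(\varepsilon^{2n-1})$, locally uniformly in $x$. If $W$ is differentiable at $x$, this mass is $o(\varepsilon^{2n-1})$.

We now apply the comparison between upper densities and Hausdorff measure [Mat, Theorem 6.9]. The first bound shows that $\nu(\mathcal F)=0$, because $\mathcal F$ has dimension at most $n<2n-1$. The second shows that $\nu$ gives no mass to the points of $\beta^{-1}(\mathcal X_r)$ where $W$ is differentiable. Since $2W-V=V^*$ is $\mathrm C^1$, these are also the points where $V$ is differentiable.

Together with Lemma 7 and Proposition 13, this proves Theorem 2 except for its last sentence.

## §6. The volume is nowhere continuously differentiable

**Proposition 17.** *Let $x\notin\mathcal F$, and suppose that the bending lamination is supported on one simple closed curve $\gamma$ in some component $S_1$ of $S$. Then $V$ is not differentiable at $x$.*

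*Proof.* Suppose that $T_xV$ is linear, and fix a maximal $\lambda$ containing the support of $b$. The left hand side of (14) is then linear in $v$ and non-negative, hence zero. By Lemma 14, every simple closed curve $\delta$ in $S_1-\gamma$ occurs as some $\dot b$. It follows that
$$d_m\ell_\delta(Y_\lambda)=\ell_\delta(m)$$
for all such $\delta$.

Since $S_1$ has genus at least 2, there are two simple closed curves $\delta_1,\delta_2$ in $S_1-\gamma$ which cross once. Let $\delta_3,\delta_4$ be the two resolutions of their crossing, and let $a_j=\frac12\ell_{\delta_j}$. Then $a_3,a_4<a_1+a_2$, and the trace identity reads
$$\cosh(a_1+a_2)+\cosh(a_1-a_2)=\cosh a_3+\cosh a_4 .$$
Define $\Phi$ on $[1,\infty[$ by $\Phi(\cosh a)=a\sinh a$. Differentiating the identity along $Y_\lambda$ at $m$ gives
$$\Phi(\cosh(a_1+a_2))+\Phi(\cosh(a_1-a_2))=\Phi(\cosh a_3)+\Phi(\cosh a_4).$$
But $\Phi'(\cosh a)=1+a\coth a$ is strictly increasing for $a>0$, so $\Phi$ is strictly convex. The two arguments on the right lie strictly between the two on the left, and have the same sum. The left hand side is therefore strictly larger, a contradiction. ∎

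Weighted simple closed curves are dense in $\mathcal{ML}(S_1)$. By Lemma 14, the points of Proposition 17 are therefore dense in $\mathcal{QD}(M)$. If $\tau$ vanished on a non-empty open set, then $W$ would be pluriharmonic there and $V=2W-V^*$ would be $\mathrm C^1$, which is impossible. So $\tau$ has full support, and the proof of Theorem 2 is complete.

## References

[BiS] J. Birman, C. Series, *Geodesics with bounded intersection number on surfaces are sparsely distributed*, Topology 24 (1985).

[Bo1] F. Bonahon, *Geodesic laminations with transverse Hölder distributions*, Ann. Sci. École Norm. Sup. 30 (1997).

[Bo2] F. Bonahon, *Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form*, Ann. Fac. Sci. Toulouse 5 (1996).

[Bo3] F. Bonahon, *Variations of the boundary geometry of 3–dimensional hyperbolic convex cores*, J. Differential Geom. 50 (1998).

[Bo4] F. Bonahon, *A Schläfli-type formula for convex cores of hyperbolic 3–manifolds*, J. Differential Geom. 50 (1998).

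[BoO] F. Bonahon, J.-P. Otal, *Laminations mesurées de plissage des variétés hyperboliques de dimension 3*, Ann. of Math. 160 (2004).

[CDE] S. Charbonnier, F. David, B. Eynard, *Local properties of the random Delaunay triangulation model and topological models of 2D gravity*, Ann. Inst. Henri Poincaré D 6 (2019).

[ChS] Y.-E. Choi, C. Series, *Lengths are coordinates for convex structures*, J. Differential Geom. 73 (2006).

[DaE] F. David, B. Eynard, *Planar maps, circle patterns and 2D gravity*, Ann. Inst. Henri Poincaré D 1 (2014).

[DS1] B. Dular, J.-M. Schlenker, *Convex co-compact hyperbolic manifolds are determined by their pleating lamination*, arXiv:2403.10090.

[DS2] B. Dular, J.-M. Schlenker, *Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core*, arXiv:2612.00396.

[DuW] D. Dumas, M. Wolf, *Projective structures, grafting and measured laminations*, Geom. Topol. 12 (2008).

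[HoK] C. Hodgson, S. Kerckhoff, *Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery*, J. Differential Geom. 48 (1998).

[KS1] K. Krasnov, J.-M. Schlenker, *On the renormalized volume of hyperbolic 3-manifolds*, Comm. Math. Phys. 279 (2008).

[KS2] K. Krasnov, J.-M. Schlenker, *A symplectic map between hyperbolic and complex Teichmüller theory*, Duke Math. J. 150 (2009).

[Mat] P. Mattila, *Geometry of sets and measures in Euclidean spaces*, Cambridge Univ. Press, 1995.

[Maz] F. Mazzoli, *The dual Bonahon–Schläfli formula*, Algebr. Geom. Topol. 21 (2021).

[McM] C. McMullen, *Complex earthquakes and Teichmüller theory*, J. Amer. Math. Soc. 11 (1998).

[Mir] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008).

[PeH] R. Penner, J. Harer, *Combinatorics of train tracks*, Ann. of Math. Studies 125, 1992.

[Sch] J.-M. Schlenker, *Volumes of quasifuchsian manifolds*, arXiv:1903.09849.

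[SoB] Y. Sözen, F. Bonahon, *The Weil–Petersson and Thurston symplectic forms*, Duke Math. J. 108 (2001).

[TaT] L. Takhtajan, L.-P. Teo, *Liouville action and Weil–Petersson metric on deformation spaces, global Kleinian reciprocity and holography*, Comm. Math. Phys. 239 (2003).

[Thu] W. P. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.

[ZoT] P. Zograf, L. Takhtajan, *On uniformization of Riemann surfaces and the Weil–Petersson metric on Teichmüller and Schottky spaces*, Math. USSR Sbornik 60 (1988).
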